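\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title[Negative second-Chern-Einstein metrics]{Compact non-K\"ahler
second-Chern-Einstein manifolds with negative Einstein factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
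In every complex dimension at least three, we construct compact non-K\"ahler
manifolds with a Hermitian metric whose second Chern-Ricci form is a negative
constant multiple of the metric. This answers a question of Angella, Calamai
and Spotti.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the \emph{second-Chern-Einstein} equation
$$\Ric^{(2)}(\omega)=\lambda\,\omega ,$$
which asks that a Hermitian metric on the tangent bundle of a complex manifold
be Hermitian-Einstein with respect to itself. Following \cite{ACS}, we call a
solution \emph{strong} if the Einstein factor $\lambda$ is constant.

Compact non-K\"ahler solutions are known for $\lambda>0$ (Hopf manifolds and
the homogeneous spaces of \cite{Pod}) and for $\lambda=0$ (Chern-flat
manifolds, and the non-flat examples of \cite{QT}; see also \cite{BP}). For
$\lambda<0$, Angella, Calamai and Spotti found \emph{non-compact} non-K\"ahler
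examples on solvable Lie groups \cite[\S3.3.6]{ACS}, and asked whether compact
ones exist. The question is recorded again in \cite{AP}. In dimension two the
answer is negative, by Gauduchon and Ivanov \cite{GI}. The later work on this
sign that we know of consists of obstructions and rigidity statements under
further hypotheses \cite{XY,JY}.

\subsection*{Compact examples}
We show that the answer is positive from dimension three on.

\begin{thmm}[see Theorem \ref{thm:main}]
Let $M$ be a closed oriented hyperbolic four-manifold. For infinitely many $k$,
the manifold $M\#M\#k(\mathbb S^1\times\mathbb S^3)$ has a conformally flat
structure whose twistor space carries a Hermitian metric with
$\Ric^{(2)}(\omega)=-\omega$.
\end{thmm}

\begin{thmm}[see Corollary \ref{cor:main}]
Compact non-K\"ahler manifolds of dimension $n$ with a
strong-second-Chern-Einstein metric of negative Einstein factor exist if and
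only if $n\geq3$. For each $n\geq 3$ there are examples with infinitely many
different fundamental groups. They are covered by rational curves, have Kodaira
dimension $-\infty$, and are not bimeromorphic to K\"ahler manifolds.
\end{thmm}

\subsection*{The construction}
The tangent bundle of the twistor space $Z$ of $M$ is the sum of a horizontal
part $H$ and a vertical part $V$. When the fibres are large, the locally
homogeneous metric has second Chern-Ricci curvature close to $-2$ on $H$ and to
$-4$ on $V$. We remove thin tubes around many fibres and join two copies of
what is left by long necks. At each end of a neck, the metric normal to the
fibre is conformal to the Eguchi-Hanson metric. Seen from far away, a neck
lowers the curvature on $H$ and raises it on $V$ by the same amount. With the
right density of necks, both values become equal and close to $-3$. Most of the
work goes into inverting the linearized operator.

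The surgery is Kato's connected sum along lines \cite{Kato}; see also
\cite{DF}. The replacement of many small holes by a term of order zero is the
phenomenon studied by Rauch and Taylor \cite{RT} and by Cioranescu and Murat
\cite{CM}. Curvature computations on flag domains go back to \cite{GS}, and
cohomogeneity-one reductions of the equation were studied in \cite{AP}.

\begin{rmk}
We do not know whether a compact \emph{K\"ahler} manifold can carry a
non-K\"ahler metric with $\Ric^{(2)}(\omega)=-\omega$.
\end{rmk}

\section{Preliminaries and notation}

Let $g$ be a Hermitian metric, with Chern connection $\nabla$ and curvature
$\Theta_{i\bar j}\in\mathrm{End}\,T^{1,0}$. Put
$K(g):=g^{i\bar j}\Theta_{i\bar j}$, so that our equation reads
$K(g)=\lambda\,\Id$. We identify metrics with their $(1,1)$-forms.

\subsection{The linearized operator}
For a $g$-Hermitian endomorphism $\psi$ we write
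$ge^\psi:=g(e^\psi\cdot,\cdot)$. Then
\begin{equation}\label{eq:K}
K(ge^\psi)=(ge^\psi)^{i\bar j}
\bigl(\Theta_{i\bar j}-\nabla_{\bar j}(e^{-\psi}\nabla_ie^\psi)\bigr).
\end{equation}
Set $\Delta:=\frac12g^{i\bar j}(\nabla_i\nabla_{\bar j}+\nabla_{\bar j}\nabla_i)$.
Expanding \eqref{eq:K} gives the identity of $g$-Hermitian endomorphisms
\begin{equation}\label{eq:expand}
e^{\psi/2}K(ge^\psi)e^{-\psi/2}=K(g)+L_g\psi+Q_g(\psi),\qquad
L_g\psi:=-\Delta\psi-\psi^{i\bar j}\Theta_{i\bar j}.
\end{equation}
Here $Q_g(\psi)$ is a sum of terms $\psi*\nabla^2\psi$, $\nabla\psi*\nabla\psi$
and $\Theta*\psi*\psi$, with coefficients analytic in $\psi$.

\subsection{Components}
Given an orthogonal splitting $H\oplus V$ with ranks $2$ and $1$, we put
$S:=\Id_H\oplus(-\Id_V)$ and decompose a Hermitian endomorphism as
$$\psi=\bigl((\psi_0+\psi_H\Id_H)\oplus\psi_V\bigr)+\psi_\times,
\qquad \psi_*:=\psi_V-\psi_H .$$
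Here $\psi_0$ is trace-free on $H$, the entries $\psi_H$ and $\psi_V$ are real
numbers, and $\psi_\times$ is off-diagonal.

\section{Model metrics}

\subsection{Twistor spaces of hyperbolic manifolds}
We use homogeneous coordinates $[z:w]$ on $\PP^3$, with $z,w\in\C^2$, and put
$r:=|z|/|w|$. The group $G=\mathrm{Sp}(1,1)$ preserves $\eta:=|w|^2-|z|^2$ and
the contact form $\theta:=w_1dw_2-w_2dw_1-z_1dz_2+z_2dz_1$. It acts
transitively on $\mathcal D:=\{r<1\}$. The quaternionic quotient $q=zw^{-1}$ is
the twistor fibration \cite{AHS} of $\mathcal D$ over the ball with the
hyperbolic metric $|dq|^2/(1-|q|^2)^2$.

Write $M$, suitably scaled, as the quotient of this ball by
$\Gamma\subset G/\{\pm1\}$, and let $Z:=\Gamma\backslash\mathcal D\to M$.
Let $H:=\ker\theta$, and let $V$ be the tangent bundle to the fibres. We write
$\av{\cdot}$ for the average along the fibres. We have
$\ii\partial\bar\partial\log\eta=\omega_V-\omega_H$, where $\omega_H$ and
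$\omega_V$ are invariant metrics on $H$ and $V$. For $b\geq1$ put
$$g_b:=\omega_H+b\,\omega_V,\qquad L_b:=L_{g_b}.$$

The isotropy representation of $G$ is the sum of the inequivalent non-trivial
irreducible representations $H$ and $V$. So the Lee form of $g_b$ vanishes and
$\Delta$ is self-adjoint. For the same reason, on functions pulled back from
$M$ the operator $\Delta$ equals $\Delta_M$, one quarter of the
Laplace-Beltrami operator.

\begin{lem}\label{lem:bulk}
Let $D$ be the direct sum of the Chern connections of $H$ and of
$T^{1,0}/H\simeq V$. As $b\to\infty$, in $g_b$-norms, $\nabla=D+O(b^{-1/2})$ and
$$\psi^{i\bar j}\Theta_{i\bar j}
=-\bigl(2(\psi_0+\psi_H\Id_H)\oplus4\psi_H\bigr)+O(b^{-1/2})|\psi| .$$
Moreover $K(g_b)=\lambda\,\Id+A\,S$, with constants $\lambda=-3+O(b^{-1/2})$
and $A=1+O(b^{-1/2})$.
\end{lem}

\begin{proof}
In unitary frames, the second fundamental form of the holomorphic subbundle $H$
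is $b^{-1/2}$ times a fixed invariant form. A fixed form evaluated on a unit
vertical vector is also $O(b^{-1/2})$. So it is enough to compute the
curvatures of $H$ and $T^{1,0}/H$ in horizontal directions at one point.

In the chart $w=(1,\zeta)$, the bundle $H$ has the holomorphic frame
$\partial_{z_1}-z_2\partial_\zeta$, $\partial_{z_2}+z_1\partial_\zeta$. Along
$\zeta=0$ its Gram matrix for $\omega_H=-\ii\partial\bar\partial\log\eta|_H$ is
$\delta_{ij}+2\bar z_iz_j+O(|z|^3)$. Hence
$\Theta^H(\xi,\bar\xi)=-2\,\xi\otimes\xi^*$ for $\xi\in H$. The metric of
$T^{1,0}/H$ is $|\theta|^2/\eta^2$, whose curvature on $(\xi,\bar\xi)$ is
$-2|\xi|^2$. This proves the formula. The last claim follows from the case
$\psi=\Id$ and from invariance.
\end{proof}

The next equation will arise as the limit of our linearized equations.

\begin{lem}\label{lem:limit}
The following holds for $b$ large. Let $\psi\in W^{1,2}(Z)$ be a Hermitian
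endomorphism and $\kappa\in L^2(Z)$ a real function such that
\begin{equation}\label{eq:limit}
L_b\psi=A\bigl((\kappa-\psi_H)S-\psi_\times\bigr),\qquad
\bigl|\kappa-\tfrac15\av{\psi_*}\bigr|\leq\av{|\psi_0|}.
\end{equation}
Then $\psi=0$.
\end{lem}

\begin{proof}
In this proof constants do not depend on $b$. For functions on $Z$ we have
\begin{equation}\label{eq:poincare}
\|f-\av f\|_{L^2}\leq C\,\|df|_H\|_{L^2}.
\end{equation}
To see this, lift $f$ to the frame bundle $\Gamma\backslash G/\{\pm1\}$, and
let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. For
$\xi\in\mathfrak p$ with $|\xi|\leq1$, right translation by $\exp\xi$ changes
$f$ by at most $C\|df|_H\|_{L^2}$ in $L^2$. Since $\mathfrak p$ generates
$\mathfrak g$, each element of the maximal compact subgroup is a product of a
bounded number of such exponentials. Averaging over that subgroup gives
\eqref{eq:poincare}.

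Put $N(\psi)^2:=\|\psi\|_{L^2}^2+\|D\psi\|_{L^2}^2$, and let $D^*D$ denote the
operator of the Dirichlet form $\|D^{1,0}\psi\|_{L^2}^2$. By
Lemma~\ref{lem:bulk}, the four expressions
$$D^*D\psi_0+2\psi_0,\quad D^*D\psi_\times+\psi_\times,\quad
D^*D\psi_*+2\kappa,\quad D^*D\psi_H+3\psi_H-\kappa$$
are $O(b^{-1/2})N(\psi)$ in the norm dual to $N$. Pair them with $\psi_0$,
$\psi_\times$, $\psi_*$, $\psi_H$ respectively. The first two give
$N(\psi_0)+N(\psi_\times)\leq Cb^{-1/2}N(\psi)$. The third then gives
$$\|D^{1,0}\psi_*\|_{L^2}^2+\tfrac25\|\av{\psi_*}\|_{L^2}^2
\leq Cb^{-1/2}N(\psi)N(\psi_*),$$
so $N(\psi_*)\leq Cb^{-1/2}N(\psi)$ by \eqref{eq:poincare}. The fourth gives
the same bound for $\psi_H$. Thus $N(\psi)\leq Cb^{-1/2}N(\psi)$.
\end{proof}

\emph{We now fix $b$ so large that $\lambda<0$, $A>0$ and
Lemma~\ref{lem:limit} holds.}

\subsection{The end of a neck}
On $\C^2\setminus0$ put $s:=|z|^2$, $t:=\log s$ and
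$\omega_1:=\ii\partial\bar\partial\log|z|^2$. The Eguchi-Hanson metric
\cite{EH}
$$g_{EH}:=\frac{s^2}{\sqrt{1+s^2}}\,\ii\partial t\wedge\bar\partial t
+\sqrt{1+s^2}\;\omega_1$$
is K\"ahler and Ricci-flat. The function $u:=\operatorname{arsinh}(1/s)$ is
harmonic for it, because $\sqrt{1+s^2}\,\partial_tu=-1$. On
$Y:=(\C^2\setminus0)\times\C\ni(z,\zeta)$ define
$$g_Y:=e^{2u}g_{EH}+e^{-2u}|d\zeta|^2
=:c(s)\,\ii\partial t\wedge\bar\partial t+x(s)\,\omega_1+y(s)\,|d\zeta|^2 .$$
The splitting $H\oplus V=\C^2\oplus\C$ is holomorphic and orthogonal, and $u$
is harmonic. Therefore $K(g_Y)=0$. As $s\to0$,
\begin{equation}\label{eq:cyl}
c=4\,(1+O(s^2)),\qquad x=4s^{-2}(1+O(s^2)),\qquad y=\tfrac14s^2(1+O(s^2)).
\end{equation}
As $s\to\infty$, we have $g_Y=g_{\rm eucl}\,e^{U_Y}$ with
$U_Y=2|z|^{-2}S+O(|z|^{-4})$. We write $\psi_c,\psi_x,\psi_y$ for the diagonal
entries of $\psi$ in the three orthogonal directions that correspond to
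$c,x,y$.

We now deform $g_Y$. For $a>0$, let $g_Y^a$ be $a$ times the pull-back of $g_Y$
by the dilation of factor $a^{-1/2}$. Let $B$ be a Hermitian $3\times3$ matrix,
$\kappa\in\R$ and $h_\tau:=e^{\tau B}$. Let $k_\tau$ be the metric induced by
$h_\tau$ on $\C^3/V=\C^2$. Choose a linear map $F_\tau$ preserving $V$ with
$F_\tau^*g_{\rm eucl}=h_\tau$, and put
$$g_\tau:=F_\tau^*g_Y^{a_\tau},\qquad a_\tau:=e^{\tau\kappa}(\det k_\tau)^{1/2},
\qquad \Psi(B,\kappa):=g_Y^{-1}\,\partial_\tau g_\tau|_{\tau=0}.$$
The metric $g_\tau$ does not depend on the choice of $F_\tau$, and
$K(g_\tau)=0$. So $\Psi(B,\kappa)$ is a solution of $L_{g_Y}\Psi=0$. It is
linear in $(B,\kappa)$ and independent of $\zeta$.

Fix a cut-off function $\chi(s)$, equal to $0$ for $s\leq1$ and to $1$ for
$s\geq2$.

\begin{lem}\label{lem:Psi}
The solution $\Psi=\Psi(B,\kappa)$ is bounded, and $\Psi=B+O(1/s)$ as
$s\to\infty$. Moreover:
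\begin{enumerate}
\item the $\mathrm U(2)$-average of $\Psi_x-\Psi_c$ is $2\kappa/(1+s^2)$;
\item $\Psi_y-\Psi_c\to B_*-3\kappa+2(B_0z,z)/|z|^2$ uniformly as $s\to0$;
\item regard $\Psi$ as a Hermitian matrix by conjugating it by $e^{U_Y/2}$, and
put
$f_Y:=-\sum_i\partial_i\bar\partial_i(\chi\Psi)
+\partial_i(\chi\Psi^{i\bar j}\bar\partial_jU_Y)$. Then, for Lebesgue measure,
$$\int_{\C^2}f_Y=2\pi^2\bigl((\kappa-B_H)S-B_\times\bigr).$$
\end{enumerate}
\end{lem}

\begin{proof}
The parameters $B_H$ and $B_V$ multiply the two summands of $g_Y$ by constants.
The parameter $\kappa$ replaces $s$ by $e^{-\tau\kappa}s$ and multiplies $c$
and $x$ by $e^{\tau\kappa}$. The parameter $B_0$ acts by a linear map of
$\C^2$, which changes $t$ at the rate $(B_0z,z)/|z|^2$. The parameter
$B_\times$ acts by a shear $\zeta\mapsto\zeta+\tau l(z)$, and contributes only
off-diagonal entries. Boundedness and (2) now follow from \eqref{eq:cyl}. For
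(1), note that $B_0$ and $B_\times$ average to zero and that $x/c=1+s^{-2}$.

At infinity, $g_\tau=h_\tau^{1/2}(\Id+U_\tau+O(|z|^{-4}))h_\tau^{1/2}$ with
$U_\tau:=2a_\tau|z|_{k_\tau}^{-2}S_\tau$. Here $S_\tau$ is the orthogonal
reflection that equals $-1$ on $h_\tau^{1/2}V$. Writing a dot for
$\partial_\tau|_{\tau=0}$, we get $\dot S=-B_\times$ and
$\Psi=B+\dot U+O(|z|^{-4})$. By the divergence theorem, $\int f_Y$ is the
$\tau$-derivative of the flux at infinity of
$-k_\tau^{i\bar j}\bar\partial_jU_\tau$. Since
$-k^{i\bar j}\partial_i\bar\partial_j|z|_k^{-2}=\pi^2(\det k)^{-1}\delta_0$,
this flux is $2\pi^2e^{\tau\kappa}(\det k_\tau)^{-1/2}S_\tau$. Differentiating
gives (3).
\end{proof}

\begin{lem}\label{lem:liouville}
Let $\psi$ be a bounded Hermitian solution of $L_{g_Y}\psi=0$ with
$\psi=B+O(1/s)$ as $s\to\infty$, uniformly in $\zeta$. Then
$\psi=\Psi(B,\kappa)$ for some $\kappa\in\R$.
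\end{lem}

\begin{proof}
Subtracting $\Psi(B,0)$, we may assume $B=0$. The splitting $H\oplus V$ is
parallel, and the curvature is that of $g_{EH}$ plus a scalar form times $S$.
Regard $p:=\psi_0$ as a primitive, hence anti-self-dual, $(1,1)$-form for
$g_{EH}$. By the Weitzenb\"ock formula, the corresponding part of the equation
is
\begin{equation}\label{eq:p}
\square p=e^{4u}\partial_\zeta\bar\partial_\zeta p ,
\end{equation}
where $\square\geq0$ is the $\bar\partial$-Laplacian of $g_{EH}$. Norms below
refer to $g_{EH}$.

\emph{The form $p$ is independent of $\zeta$.} For $\xi\in\R^2\setminus0$, the
Friedrichs extension of $P_\xi:=\square+\frac14|\xi|^2e^{4u}$ is invertible in
$L^2$. Let $\varphi$ be a compactly supported test form. For a small constant
$c_0>0$, the function $\vartheta:=c_0|\xi|(s^{-1}+s^{1/2})$ satisfies
$|\partial\vartheta|^2\leq\frac18|\xi|^2e^{4u}$. Pair the equation
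$P_\xi\Phi=\varphi$ with $e^{2\vartheta}\Phi$, after truncating $\vartheta$
(Agmon's argument). This shows that $P_\xi^{-1}\varphi$, and likewise its
$\xi$-derivatives, decay faster than any power of $s$ at both ends. So for
$\varpi\in\mathcal C_c^\infty(\R^2\setminus0)$ we may test \eqref{eq:p} against
$\int\varpi(\xi)e^{\ii\xi\cdot\zeta}P_\xi^{-1}\varphi\,d\xi$. We find that the
bounded function $\zeta\mapsto(p(\cdot,\zeta),\varphi)_{L^2}$ has Fourier
transform supported at $0$. Hence it is constant.

\emph{The form $p$ is closed.} Now $\square p=0$. For a cut-off function
$\beta$ this gives $\|d(\beta p)\|^2_{L^2}\leq C\int|d\beta|^2|p|^2$. The right
side can be made arbitrarily small. At infinity this is because
$|p|=O(|z|^{-2})$. Near $s=0$ we have $\int|d\beta|^2\leq C\int
(\partial_t\beta)^2dt$, and we let $\beta$ vary slowly in $t$. Thus $dp=0$.

\emph{The form $p$ is $\mathrm U(2)$-invariant.} Let $\gamma\in\mathrm U(2)$
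and $p':=\gamma^*p-p$. By Cartan's formula $p'=d\alpha$, where $\alpha$ is
bounded near $s=0$ and is $O(|z|^{-1})$ at infinity. Apply Stokes' theorem to
$|p'|^2\,\mathrm{dvol}=-d(\alpha\wedge p')$. The inner boundary term tends to
$0$, because the level sets of $s$ have volume $O(s)$. The outer term is
bounded, so $p'\in L^2$. Then $\int_{|z|=R}|p'|^2=o(1/R)$ along a sequence of
radii, and by Cauchy-Schwarz the outer term tends to $0$ along it. So $p'=0$.

An invariant primitive $(1,1)$-form is given by one function of $t$, and
closedness is a first-order linear ODE for that function. So $p$ is a multiple
of $\Psi(0,1)_0$. After subtracting $\Psi(0,\kappa)$ we may assume $p=0$. The
equation then becomes $\Delta\psi=0$. Thus $|\psi|^2$ is bounded, subharmonic,
and tends to $0$ as $s\to\infty$. The function $u>0$ is harmonic and tends to
$+\infty$ as $s\to0$. The maximum principle for bounded subsolutions on the
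slabs $R^{-1}\leq s\leq R$ gives $|\psi|^2\leq\delta u$ for every $\delta>0$.
\end{proof}

\section{The manifolds and the approximate solutions}

Let $\rho>0$ be small, and put
$$\eps:=\rho^2,\qquad T:=|\log\eps|,\qquad r_1:=\eps^{7/8}.$$
From now on, the constants in $C$, $O(\cdot)$, $\lesssim$ and $\approx$ depend
on $M$ and $b$ but not on $\rho$.

\subsection{Placing the necks}
Choose a maximal $\rho$-separated set $\{p_1,\dots,p_N\}\subset M$, with
Voronoi cells $C_j$. Using an element of $G$, identify a neighbourhood of the
fibre $Z_j$ over $p_j$ with a neighbourhood of $\{z=0\}$ in $\mathcal D$. This
defines $r=|q|$ on $C_j$.

Let $\chi_0$ be a cut-off function equal to $1$ on $[0,\frac18]$ and to $0$ on
$[\frac14,\infty)$. Put
$$G_j:=2\eps_j^2\chi_0(r/\rho)\,r^{-2},\qquad
m_j:=\Delta_MG_j-2\eps_j^2\chi_0(r/\rho)\,\Delta_M(r^{-2}).$$
The function $m_j$ is supported where $r\approx\rho$, and
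$\int m_j=2\pi^2\eps_j^2(1+O(\rho^2))$. We choose $\eps_j$ so that
$\int m_j=A\operatorname{vol}(C_j)$; this is possible because $A>0$. Then
$\eps_j\approx\eps$, and
\begin{equation}\label{eq:density}
\textstyle\sum_j2\pi^2\eps_j^2\,\delta_{p_j}\rightharpoonup A\,\mathrm{dvol}_M
\qquad\text{as }\rho\to0 .
\end{equation}

Let $\phi_0$ be the solution of $\Delta_M\phi_0=A-\sum m_j$ with mean zero. The
right side is $O(1)$, has gradient $O(1/\rho)$, and has mean zero on each cell.
Write $\nabla^k\phi_0$ using the Green function of $M$. Nearby cells contribute
$O(\rho^{2-k})$, by interior estimates. Cells at distance $d\gg\rho$ contribute
the integral of $O(\rho\,d^{-3-k})$, by the mean-zero property. Hence
\begin{equation}\label{eq:phi0}
|\phi_0|\lesssim\rho,\qquad|\nabla\phi_0|\lesssim\rho T,\qquad
|\nabla^k\phi_0|\lesssim\rho^{2-k}\quad(k\geq2).
\end{equation}
Put $\phi:=\phi_0+\sum G_j$. Away from the points $p_j$ it satisfies
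$\Delta_M\phi=A+O(\eps^2r^{-2})$.

\subsection{The complex manifold}
Near $Z_j$ put
$$s:=r^2/\eps_j^2,\qquad t:=\log s,\qquad s_j:=(16\eps_j^2/b)^{1/4},\qquad
s':=s_j^2/s .$$
The projective involution $\iota_j[z:w]:=[\eps_j^2s_j\,w:z]$ exchanges $s$ and
$s'$. Take two copies of $Z$ with the tubes $\{s\leq s_j/2\}$ removed, and glue
them along the regions $\{s_j/2<s<2s_j\}$ by the maps $\iota_j$. The result is
a compact complex threefold $X$. Exchanging the two copies defines a
holomorphic involution $\iota$ of $X$. The $j$-th neck is an open subset of
$\PP^3$, on which $\iota=\iota_j$.

The map $\iota_j$ covers the orientation-preserving conformal map
$q\mapsto\eps_j^2s_j\,q^{-1}$. So $X$ is the twistor space of a conformally
flat structure on $M\#M\#(N-1)(\mathbb S^1\times\mathbb S^3)$.

All tensors on $X$ will be $\iota$-invariant, and we usually describe them on
the half $X_+\subset Z$ where $s\geq s_j$ for all $j$. There we define a local
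scale and a weight by
$$\sigma:=\max(\eps,r)\lesssim\rho,\qquad W:=\eps^2\sigma^{-4}\gtrsim1 .$$

\subsection{The approximate metric}
Put $\omega_2:=\ii\partial\bar\partial\log|w|^2$. On the $j$-th neck consider
\begin{align*}
g_j&:=\eps_j^2\bigl(c(s)\,\ii\partial t\wedge\bar\partial t+x(s)\,\omega_1\bigr)
+b\,y(s)\,\omega_2,\\
g_j^{\rm cyl}&:=4\eps_j^2\bigl(\ii\partial t\wedge\bar\partial t
+s^{-2}\omega_1+s'^{-2}\omega_2\bigr).
\end{align*}
The second metric is $\iota_j$-invariant. By \eqref{eq:cyl} and the choice of
$s_j$, the two agree up to a relative error $O(s^2)$ for $s\leq1$. Define
$\hat g$ on $X_+$ by
$$\hat g:=\begin{cases}
g_j^{\rm cyl}&\text{for }s\leq2s_j,\\
g_j&\text{for }s\geq4s_j,\ r\leq r_1,\\
g_b\,e^{\phi S}&\text{for }r\geq2r_1,
\end{cases}$$
interpolating with cut-off functions of $t$, and extend it to $X$ by $\iota$.
On the part of a neck where $r\leq r_1$ on both sides, $\hat g$ is invariant
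under $\mathrm U(2)_z\times\mathrm U(2)_w$. The entries $\psi_c,\psi_x,\psi_y$
are defined there as on $Y$.

We need two local descriptions of $\hat g$ on a neck. Move a given point to one
with $z_2=w_2=0$, and consider a ball around it of radius a small multiple of
$\sigma$. Put
$$\nu:=\frac{\eps_j^2c(s)}{b\,y(s)},\qquad\text{so that}\quad
\nu\approx s'^2\ \text{ for }s\leq1,\qquad\nu\approx r^2\ \text{ for }s\geq1 .$$
On the ball, $|w_2/w_1|^2\lesssim\nu$, and if $s\leq 1$ also
$|z_2/z_1|^2\lesssim s^2$. Substituting into the formulas above gives the
following. The errors are relative, and hold with all derivatives at scale
$\sigma$.
\begin{itemize}
\item[(a)] Where $s'\leq1$ and $r\leq r_1$, we have
$\eps_j^{-2}\hat g=g_Y+O(\nu)$ in the coordinates
$(z/w_1,\sqrt b\,w_2/w_1)/\eps_j$. These coordinates are
$\mathrm U(2)_z$-equivariant.
\item[(b)] Where $s,s'\leq1$, the metric $\hat g$ differs by $O(s^2+s'^2)$ from
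a metric that is diagonal in the coordinates $\log(z_1/w_1)$, $z_2/z_1$,
$w_2/w_1$ and has entries with pluriharmonic logarithms. Such a metric is
Chern-flat.
\end{itemize}

On $\{s\geq\frac12\}\subset X_+$, which includes everything away from the
necks, write $\hat g=g_be^U$. Near $Z_j$, the smooth metrics $g_b$ and
$r^2(\ii\partial t\wedge\bar\partial t+\omega_1)+b\,\omega_2$ agree along
$Z_j$, and so do their splittings. So they differ by $O(r)$. Together with
\eqref{eq:phi0}, this gives
\begin{equation}\label{eq:U}
|U|\lesssim\eps^2\sigma^{-2}+\rho,\qquad
|\nabla U|\lesssim\eps^2\sigma^{-3}+\rho T,\qquad
|\nabla^kU|\lesssim\sigma^{2-k}W\quad(k\geq2).
\end{equation}

In particular, around each point of $X$ the metric $\sigma^{-2}\hat g$ has
uniformly bounded geometry in a holomorphic chart of fixed size. Let
$|\xi|_\sigma$ be the scale-invariant $\mathcal C^{0,1/2}$ norm of a tensor
$\xi$ in that chart, with pointwise norms taken for $\hat g$. Then
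$|\Theta|_\sigma\lesssim W$. On $\iota$-invariant Hermitian endomorphisms we
use the norms
$$\|\psi\|_\cX:=\sup\bigl(|\psi|+W^{-1/2}|\nabla\psi|
+W^{-1}|\nabla^2\psi|_\sigma\bigr),\qquad
\|F\|_\cY:=\sup W^{-1}|F|_\sigma .$$
Since $\sigma W^{1/2}\leq1$, the form of $Q_{\hat g}$ shows that, on the unit
ball of $\cX$,
\begin{equation}\label{eq:Q}
\|Q_{\hat g}(\psi)-Q_{\hat g}(\psi')\|_\cY
\lesssim(\|\psi\|_\cX+\|\psi'\|_\cX)\,\|\psi-\psi'\|_\cX .
\end{equation}

\begin{lem}\label{lem:error}
We have $\|K(\hat g)-\lambda\,\Id\|_\cY\lesssim\eps^{1/4}$.
\end{lem}

\begin{proof}
On $X_+\cap\{r\leq r_1\}$, description (a) and $K(g_Y)=0$ give
$|K(\hat g)-\lambda\,\Id|_\sigma\lesssim\nu\sigma^{-2}+1\lesssim\eps W$.

On $\{r\geq r_1\}$, formula \eqref{eq:K} gives
$$K(g_be^{\phi S})=K(g_b)-(\Delta_M\phi)\,S
+O\bigl(|\phi|+|\nabla\phi|+|\nabla\phi|^2+|\phi||\nabla^2\phi|\bigr).$$
The first two terms sum to $\lambda\,\Id+O(\eps^2r^{-2})$. The remainder is
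$O(\eps^{1/4}W)$, by \eqref{eq:phi0} and $\eps^2r_1^{-2}=\eps^{1/4}$.

On $\{r_1\leq r\leq2r_1\}$, the metrics $g_j$ and $g_be^{\phi S}$ differ by
$O(\eps^4r^{-4}+r+\rho)=O(\eps^{1/2})$, with all derivatives at scale $\sigma$.
The interpolation therefore adds an error
$O(\eps^{1/2}r_1^{-2})=O(\eps^{1/4}W)$. The H\"older norms are bounded in the
same way.
\end{proof}

\section{Linear estimates}

We write $L:=L_{\hat g}$ and $\ell:=\log(2\sigma/\eps)$. On
$\{s\geq\frac12\}$ we identify $\hat g$-Hermitian and $g_b$-Hermitian
endomorphisms by conjugation by $e^{U/2}$. The cut-off function $\chi=\chi(s)$
is extended by $1$ away from the necks, so that $\chi\psi$ is a section on $Z$.

After this conjugation, the Chern connection of $\hat g$ is that of $g_b$ plus
$\frac12(\partial U-\bar\partial U)+O(|U||\nabla U|)$. The terms linear in
$\nabla^2U$ that this produces in $\Delta$ cancel. The curvature changes by
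$-\nabla_i\nabla_{\bar j}U$ to leading order. Hence
\begin{equation}\label{eq:compare}
\begin{split}
(L-L_b)\psi={}&\psi^{i\bar j}\nabla_i\nabla_{\bar j}U+O(|U|)\,|\nabla^2\psi|
+O(|U|+|\nabla U|)\,(|\nabla\psi|+|\psi|)\\
&+O(|U||\nabla^2U|+|\nabla U|^2)\,|\psi| ,
\end{split}
\end{equation}
and similarly in H\"older norms.

Let $P:=-\Delta+1$ on $(Z,g_b)$. The $k$-th derivatives of its Green kernel are
$O(d^{-4-k})$, where $d$ is the distance. We estimate potentials by summing
over dyadic values of $d$. For $d\geq\rho$, a ball of radius $d$ meets
$O(d^4/\rho^4)$ of the tubes. So the averages of our weights over a ball of
radius $d$, centred at a point of scale $\sigma$, are bounded up to constants
as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
\text{weight}&d\leq\sigma&\sigma\leq d\leq\rho&d\geq\rho\\ \hline
W&W&\eps^2d^{-4}\log(2d/\eps)&T\\
\eps^2\sigma^{-3}&\eps^2\sigma^{-3}&\eps^2d^{-3}&\rho\\
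\ell\eps^4\sigma^{-6}&\ell\eps^4\sigma^{-6}&\eps^2d^{-4}&1
\end{array}
\end{equation}

\subsection{Derivative estimates}

\begin{lem}\label{lem:deriv}
Let $\rho$ be small, $\psi\in\cX$ and
$\mathbf n:=\|\psi\|_{L^\infty}+\|L\psi\|_\cY$. Then
$$|\nabla\psi|\lesssim(T+\ell\eps^2\sigma^{-3})\,\mathbf n,\qquad
|\nabla^2\psi|_\sigma\lesssim(T^2+\ell W)\,\mathbf n .$$
In particular $\|\psi\|_\cX\lesssim T^2\mathbf n$.
\end{lem}

\begin{proof}
Schauder estimates at scale $\sigma$ give
$\sigma^k|\nabla^k\psi|_\sigma\lesssim\mathbf n$ for $k\leq2$. This is enough
where $\sigma\approx\eps$.

Insert \eqref{eq:U} into \eqref{eq:compare}. Use the Schauder estimates for the
terms that carry a power of $\eps/\sigma$, and the $\cX$-norm for those that
carry a factor $\rho$. This gives
$$|P(\chi\psi)|_\sigma\lesssim W\mathbf n',\qquad
\mathbf n':=\mathbf n+\rho T\|\psi\|_\cX .$$
Now apply the Green kernel and the first row of \eqref{eq:table}. The gradient
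of $\chi\psi$ is bounded by $\mathbf n'$ times the dyadic sum of $d$ times the
average of $W$. The second derivatives are bounded by $\mathbf n'$ times the
dyadic sum of the averages; for $d\lesssim\sigma$ one uses the Schauder
estimate instead. These are the stated bounds with $\mathbf n'$ in place of
$\mathbf n$. Hence $\|\psi\|_\cX\lesssim T^2\mathbf n'$. As $\rho T^3\to0$, we
conclude that $\mathbf n'\lesssim\mathbf n$.
\end{proof}

\subsection{The uniform estimate}

\begin{prop}\label{prop:sup}
For $\rho$ small, every $\psi\in\cX$ satisfies
$\|\psi\|_{L^\infty}\leq T^3\|L\psi\|_\cY$.
\end{prop}

\begin{proof}
Otherwise there are a sequence $\rho\to0$ and sections $\psi$ with
$\|\psi\|_{L^\infty}=1$ and $\|L\psi\|_\cY\leq T^{-3}$. We pass to subsequences
without comment.

\smallskip\noindent\emph{Step 1: convergence away from the necks.}
Define $f$ on $Z$ by
\begin{equation}\label{eq:f}
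L_b(\chi\psi)=-\nabla_i\bigl(\chi\psi^{i\bar j}\nabla_{\bar j}U\bigr)+f .
\end{equation}
The divergence accounts for the first term on the right of \eqref{eq:compare}.
By \eqref{eq:U} and Lemma~\ref{lem:deriv}, what remains satisfies
\begin{equation}\label{eq:fbound}
|f|\lesssim\ell\eps^4\sigma^{-6}+(\rho T^2+T^{-3})W
\lesssim\ell\eps^4\sigma^{-6}+T^{-3}W .
\end{equation}

The operator $P-L_b$ has order zero. Apply the Green kernel of $P$ to
\eqref{eq:f} and use \eqref{eq:table}. The divergence contributes
$O(\eps^2\sigma^{-2}+\rho T)$, and the term $T^{-3}W$ contributes $O(T^{-2})$.
The remaining source is $O(1+\ell\eps^4\sigma^{-6})$, hence bounded in $L^1$.
Split the kernel smoothly at a fixed distance $d_0$. The near part contributes
$O(\eps^2\sigma^{-2}+d_0^2)$, and the far part is equicontinuous as
$\rho\to0$. Since $d_0$ is arbitrary, there is a continuous section $B$ on $Z$
such that, uniformly,
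\begin{equation}\label{eq:conv}
|\chi\psi-B|\leq C\eps^2\sigma^{-2}+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: convergence on the ends of the necks.}
On the $j$-th neck let $\alpha_j(t,[w])$ be the $\mathrm U(2)_z$-average of
$\psi_x-\psi_c$. Let $\kappa_j([w])$ be its value at $s=1$.

Take any sequence of indices $j$ and points $[w]\in Z_j$, and rescale as in
(a). By Schauder estimates, $\psi$ subconverges in $\mathcal C^2_{\rm loc}$ to
a bounded solution on $Y$. By \eqref{eq:conv}, Lemma~\ref{lem:liouville}
applies to this limit, and Lemma~\ref{lem:Psi}(1) identifies its parameter
$\kappa$. Therefore, on compact subsets of $Y$ and uniformly in $j$ and $[w]$,
\begin{equation}\label{eq:end}
\psi=\Psi\bigl(B([w]),\kappa_j([w])\bigr)+o(1)\qquad\text{in }\mathcal C^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: determination of $\kappa_j$.}
We claim that, uniformly in $j$ and $[w]$,
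\begin{equation}\label{eq:kappa}
\kappa_j([w])=\tfrac15\av{B_*}+(\av{B_0}w,w)/|w|^2+o(1).
\end{equation}
Here the averages are over $Z_j$, along which $B_0$ is a trace-free
endomorphism of $\C^2$.

Fix a small $s_*>0$. Consider the interval $t_*\leq t\leq t_1$, where $t_*$
corresponds to $s'=s_*$ and $t_1$ to $r=r_1$. Thus $t_*$ lies at the far end of
the neck, and $|t_*|\lesssim T$.

On $Y$, the component $\psi_0$ of a $\mathrm U(2)$-invariant section is
determined by the function $\psi_x-\psi_c$. By \eqref{eq:p}, the operator
$-c\,L_{g_Y}$ acts on this function as
$$\partial_t^2+\mu\,\partial_t+(c/y)\,\partial_\zeta\bar\partial_\zeta-v(s),
\qquad\mu:=c/x=s^2/(1+s^2),$$
for some potential $v$. By Lemma~\ref{lem:Psi}(1), this operator annihilates
$(1+s^2)^{-1}$. Put $\gamma:=(1+s^2)\alpha_j$, and let $\Delta_w$ be the
Laplacian of $\omega_2$. Average $L\psi$ over $\mathrm U(2)_z$, and use (a), the
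Schauder estimates and $\sigma^2W\leq1$. We obtain
\begin{equation}\label{eq:gamma}
\partial_t^2\gamma-3\mu\,\partial_t\gamma+\nu\,\Delta_w\gamma
=(1+s^2)\,O(\nu+T^{-3}).
\end{equation}

Next we find the boundary values. The involution $\iota$ exchanges $[z]$ with
$[w]$, and $\psi_x$ with $\psi_y$. So \eqref{eq:end} and
Lemma~\ref{lem:Psi}(2) give $|\gamma-\gamma_*|\leq e(s_*)+o(1)$ at $t=t_*$,
where $e(s_*)\to0$ as $s_*\to0$ and
$$\gamma_*([w]):=\av{B_*}-3\av{\kappa_j}+2(\av{B_0}w,w)/|w|^2 .$$
Since $\Delta_w\gamma_*=O(1)$, the difference $\gamma-\gamma_*$ also satisfies
\eqref{eq:gamma}. At $t=t_1$ we have $s\approx\eps^{-1/4}$ and
$|\gamma|\lesssim\eps^{-1/2}$.

The function $\tau(t):=\int_{t_*}^t(1+s^2)^{3/2}dt$ is annihilated by
$\partial_t^2-3\mu\partial_t$. It satisfies $\tau\lesssim t-t_*$ for $t\leq0$,
and $\tau(t_1)\approx\eps^{-3/4}$. The maximum principle on
$[t_*,t_1]\times\PP^1$ now bounds $|\gamma-\gamma_*|$ by the supersolution
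$$e(s_*)+o(1)+C\eps^{1/4}\tau(t)
+C\int_{t_*}^{t_1}\min\{\tau(t),\tau(\tilde t)\}\,
\frac{\nu+T^{-3}}{\sqrt{1+s^2}}\;d\tilde t ,$$
where $s$ and $\nu$ in the integral are evaluated at $\tilde t$. We have
$\nu\approx s_*^2e^{-2(\tilde t-t_*)}$ for $\tilde t\leq0$, and
$\nu\lesssim r_1^2$ for $\tilde t\geq0$. So at $t=0$ the supersolution is at
most $e(s_*)+Cs_*^2+o(1)$.

At $t=0$ we have $\gamma=2\kappa_j$. As $s_*$ is arbitrary, we get
$2\kappa_j=\gamma_*+o(1)$. Averaging over $[w]$ gives
$5\av{\kappa_j}=\av{B_*}+o(1)$, and \eqref{eq:kappa} follows.

\smallskip\noindent\emph{Step 4: the limit equation.}
Pair \eqref{eq:f} with a smooth test section and let $\rho\to0$. We have
$\chi\psi\to B$ and $\nabla U\to0$ in $L^1$. By \eqref{eq:fbound}, the $L^1$
norm of $f$ outside the tubes $\{s\leq R\}$ is $O(R^{-1}\log R)+o(1)$. Inside
these tubes, \eqref{eq:end} shows that $\eps_j^2f$ is uniformly close, in the
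rescaled coordinates, to the function $f_Y$ of Lemma~\ref{lem:Psi}(3).

Letting $R\to\infty$, we see that $f$ has the same weak limit as the sum of the
measures on the fibres $Z_j$ with densities
$$2\pi^2\eps_j^2\bigl((\kappa_j-B_H)S-B_\times\bigr).$$
By \eqref{eq:density}, it follows that
$$L_bB=A\bigl((\kappa-B_H)S-B_\times\bigr),$$
where $\kappa\in L^\infty(Z)$ is a weak limit of the functions $\kappa_j$,
extended to the cells. In particular $B\in W^{2,2}$. By \eqref{eq:kappa} and the
continuity of $B$, we have $|\kappa-\frac15\av{B_*}|\leq\av{|B_0|}$. So
Lemma~\ref{lem:limit} gives $B=0$.

\smallskip\noindent\emph{Step 5: the middle of the necks.}
By \eqref{eq:kappa}, we now have $\kappa_j\to0$ uniformly. By \eqref{eq:conv}
and \eqref{eq:end}, $\psi\to0$ uniformly outside the cylinders
$\{s\leq s_*,\ s'\leq s_*\}$, for any fixed small $s_*$.

On such a cylinder, (b) and Kato's inequality give
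$$4\eps_j^2\,\Delta|\psi|\geq-C(s^2+s'^2+T^{-3})\qquad\text{where }\psi\neq0 .$$
On functions of $t$, the operator $4\eps_j^2\Delta$ equals
$(1+O(s^2+s'^2))\,\partial_t^2+O(s^2+s'^2)\,\partial_t$. So, for a large
constant $C'$, the function
$$|\psi|+C'(s^2+s'^2)+C'T^{-3}(t-\log s_j)^2$$
has no interior maximum at a point where $\psi\neq0$. Hence
$|\psi|\leq Cs_*^2+o(1)$ on the cylinders. For $s_*$ small, this contradicts
$\|\psi\|_{L^\infty}=1$.
\end{proof}

\section{Second-Chern-Einstein metrics with negative Einstein factor}

\begin{thm}\label{thm:main}
Let $M$ be a closed oriented hyperbolic four-manifold. For every sufficiently
small $\rho$, the twistor space $X$ of
$M\#M\#(N-1)(\mathbb S^1\times\mathbb S^3)$ constructed above carries a smooth
Hermitian metric with $\Ric^{(2)}(\omega)=-\omega$. Here $N\approx\rho^{-4}$.
\end{thm}

\begin{proof}
The operator $L\colon\cX\to\cY$ differs from $-\Delta+1$ by a term of order
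zero. The operator $-\Delta+1$ has scalar symbol, is injective by the maximum
principle, and commutes with $\iota$. So it is invertible on invariant
sections, and $L$ has index zero. By Proposition~\ref{prop:sup} and
Lemma~\ref{lem:deriv}, $L$ is invertible with $\|L^{-1}\|\lesssim T^5$.

By Lemma~\ref{lem:error} and \eqref{eq:Q}, for small $\rho$ the map
$$\psi\longmapsto-L^{-1}\bigl(K(\hat g)-\lambda\,\Id+Q_{\hat g}(\psi)\bigr)$$
is a contraction of the ball $\{\|\psi\|_\cX\leq\eps^{1/5}\}$. By
\eqref{eq:expand}, its fixed point satisfies $K(\hat ge^\psi)=\lambda\,\Id$.
This is a quasilinear elliptic system, so the $\mathcal C^{2,1/2}$ solution
$\psi$ is smooth. Since $\lambda<0$, the metric $|\lambda|\,\hat ge^\psi$ has
Einstein factor $-1$.
\end{proof}

\begin{cor}\label{cor:main}
For every $n\geq3$ there are compact $n$-dimensional Hermitian manifolds with
$\Ric^{(2)}(\omega)=-\omega$, having infinitely many different fundamental
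groups. They are covered by rational curves, have Kodaira dimension $-\infty$,
and are not bimeromorphic to K\"ahler manifolds. For $n\leq2$, every compact
complex manifold with such a metric is K\"ahler.
\end{cor}

\begin{proof}
Closed oriented hyperbolic four-manifolds exist \cite{Borel}. For $X$ as in
Theorem~\ref{thm:main}, the group $\pi_1(X)$ is the free product of two copies
of $\pi_1(M)$ and a free group of rank $N-1$. So $b_1(X)$ is unbounded as
$\rho\to0$. The twistor lines cover $X$ and $K_X$ has degree $-4$ on them, so
$\mathrm{Kod}\,X=-\infty$. By Campana's theorem \cite{Cam}, a compact twistor
space bimeromorphic to a K\"ahler manifold is simply connected. Hence $X$ is
not bimeromorphic to a K\"ahler manifold.

For $n>3$, take the product of $X$ with $n-3$ compact hyperbolic curves, scaled
to have Einstein factor $-1$. The product metric solves the equation. The other
properties persist, since being bimeromorphic to a K\"ahler manifold passes to
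compact submanifolds.

Curves are K\"ahler. By \cite[Theorem 2]{GI}, the only compact non-K\"ahler
second-Chern-Einstein surfaces are Hopf surfaces, and there the Einstein factor
cannot be negative; see \cite[\S3.3]{ACS}.
\end{proof}

\end{document}
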